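\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\La}{\Lambda}
\newcommand{\Dl}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\mc}{\mathcal}
\newcommand{\fD}{\mathfrak D}
\newcommand{\DK}{\mathfrak D^{(m)}_{\mathrm{KZ}}}
\newcommand{\DKo}{\mathfrak D^{(m),o}_{\mathrm{KZ}}}
\newcommand{\KZ}{\nabla^{\mathrm{KZ}}}
\newcommand{\Cf}{\operatorname{Coeff}}

\begin{document}

\title[Dwork congruences without ghosts]
{Dwork congruences without ghosts\\ and the $p$-adic KZ connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
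\keywords{Dwork congruences; Hasse--Witt matrices; exact polynomials; KZ equations}
\subjclass[2020]{11D79 (12H25, 32G34, 33C05)}

\begin{abstract}
We give a short proof of the Dwork-type congruences of Varchenko and Zudilin for
Hasse--Witt matrices of tuples of Laurent polynomials. The congruence for the
Frobenius quotient and those for derivatives of all orders are cases of one
statement, proved by a single induction from the Leibniz rule. We then reprove
their theorem that the $p$-adic Knizhnik--Zamolodchikov (KZ) connection of the
curves $y^2=(t-z_1)\cdots(t-z_{2g+1})$ has an invariant subbundle of rank $g$.
The rank is read off from an explicit left inverse of a frame. This works for
every odd prime and shows that the subbundle extends over the diagonals.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

The series $f(\la):={}_2F_1(\frac12,\frac12;1;\la)$ is a period of the Legendre
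curve $y^2=t(t-1)(t-\la)$. Let $p$ be an odd prime and let $f_s$ be the sum of the
first $p^s$ terms of $f$. The congruences
\[
\frac{f_{s+1}(\la)}{f_s(\la^p)}\equiv\frac{f_s(\la)}{f_{s-1}(\la^p)}\,,
\qquad
\frac{f'_{s+1}(\la)}{f_{s+1}(\la)}\equiv\frac{f'_s(\la)}{f_s(\la)}
\pmod{p^s}
\]
go back to Dwork \cite{Dw}. The first leads to a formula for the unit root of the
zeta function of the curve. The second shows that the line spanned by $(f,f')$
continues $p$-adically beyond the disc in which $f$ converges.

Congruences of this shape were later found for constant terms of powers of a
Laurent polynomial \cite{SvS,MV}, and for matrices of coefficients of such powers
\cite{Vl1}. Continuing \cite{VZ1}, Varchenko and Zudilin \cite{VZ2} proved them for
the Hasse--Witt matrices of the products $\La_0\La_1^p\cdots\La_s^{p^s}$, where
$(\La_i)$ is any admissible tuple of Laurent polynomials
\cite[Theorems 2.6, 2.8, 2.9]{VZ2}. They deduced that the $p$-adic KZ connection of
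the hyperelliptic curves of genus $g$ has an invariant subbundle of rank $g$
\cite[Theorems 6.7--6.9]{VZ2}. In this paper we give simpler proofs of both results.

There are two established methods for the matrix congruences. The first, used in
\cite{Vl1,VZ2}, expands each product in recursively defined polynomials called
ghosts. It obtains the Frobenius congruence by induction with telescoping matrix
products, and the congruence for derivatives by a second induction that relies on
the first. Ghosts are also the tool of the later papers \cite{V2,Ko}. The second
method is due to Beukers and Vlasenko \cite{BV}, builds on Katz \cite{Ka}, and is
presented in \cite{Vl2}. It treats the powers of one polynomial. One constructs a
Cartier operator on a completed module of rational functions, proves that the
quotient by formal derivatives is free, and evaluates periods modulo $p^s$ on that
quotient. For the KZ subbundle there is also a proof by Varchenko and Vologodsky
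\cite{VV}, based on ordinary $F$-crystals.

Our argument is closest to \cite{BV}. From there we take the idea of working modulo
derivatives by successive approximation, and the two elementary facts behind
Lemma~\ref{lem exact}. The new point is that the approximation can be carried out on
Laurent polynomials themselves, one power of $p$ at a time. No Frobenius or Cartier
operator enters the induction, and neither ghosts nor formal expansions are needed.
The result is Theorem~\ref{thm lift}, a congruence for any sequence of polynomials
with $Q_{s+1}\equiv Q_s\La_s^{p^s}\pmod{p^s}$ and suitable supports. The congruences
of \cite{VZ2} follow by choosing the sequence, see Theorems \ref{thm frob} and
\ref{thm der}.

In Sections \ref{sec KZ}--\ref{sec bundle} we turn to the KZ equations. The rank of
the subbundle is found in \cite{VZ2} from the leading terms of two determinants, the
local constancy of the rank, and a uniqueness theorem proved with Berkovich spaces.
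We replace these steps by one specialization (Theorem~\ref{thm det}) and one
integration by parts (Theorem~\ref{thm left}). The final statement,
Theorem~\ref{thm bundle}, is somewhat stronger than the original. It needs neither
$p>2g+1$ nor a lower bound on the size of the residue field, and it includes the
extension over the diagonals expected in \cite[Section 6.7.2]{VZ2}.

All proofs are given in full, and none relies on the papers cited above.

\section{On exact polynomials}
\label{sec exact}

In this section and the next, $p$ is any prime. Let $t=(t_1,\dots,t_r)$,
$z=(z_1,\dots,z_n)$ and $x=(t,z)$. Let $R$ be the ring of fractions $f_1/f_2$ with
$f_1,f_2\in\Z_p[z]$ and $f_2\not\equiv0\pmod p$. A square matrix over $R$ is
invertible exactly when its determinant is nonzero modulo $p$. Two fractions are
congruent modulo $p^sR$ exactly when the congruence holds coefficientwise after
clearing denominators, which is the convention of \cite{VZ2}. The substitution
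$\si\colon z\mapsto z^p$ and the derivations $D_i=\partial/\partial z_i$ act on $R$.

Put $L=R[t^{\pm1}]$. For $P\in L$ and $w\in\Z^r$, let $\Cf_wP\in R$ be the
coefficient of $t^w$. We call $w$ an \emph{exponent} of $P$ if $\Cf_wP\ne0$.

\subsection{Definition of exact polynomials}

Let $\theta_j=t_j\,\partial/\partial t_j$. For $s\ge0$, the elements of the
$R$-module
\[
E_s=p^sL+\theta_1L+\dots+\theta_rL
\]
are called \emph{exact modulo $p^s$}. In particular, $E_0=L$.

\begin{lem}[{cf.~\cite[Lemmas 2.2 and 5.1]{BV}}]
\label{lem exact}
Let $s\ge1$.
\begin{enumerate}
\item[\textup{(i)}] If $P\in E_s$ and $w\in p^s\Z^r$, then
$\Cf_wP\equiv0\pmod{p^s}$.
\item[\textup{(ii)}] If $P\in E_{s-1}$ has no exponent in $p^s\Z^r$, then $P\in E_s$.
\item[\textup{(iii)}] If $P\in E_s$ and $G\in L$, then $PG^{p^s}\in E_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\theta_jt^w=w_jt^w$, we have $P\in E_s$ if and only if each $\Cf_wP$ is
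divisible by $\gcd(p^s,w_1,\dots,w_r)$. This gcd equals $p^s$ if $w\in p^s\Z^r$, and
equals $\gcd(p^{s-1},w_1,\dots,w_r)$ otherwise. This gives (i) and (ii). Part (iii)
follows from $\theta_j(H)\,G^{p^s}\equiv\theta_j(HG^{p^s})\pmod{p^s}$.
\end{proof}

\subsection{Admissible tuples}

Fix a set $\Dl\subset\Z^r$ with $g$ elements. Let $\La=(\La_0,\dots,\La_l)$ be a
tuple of elements of $\Z_p[x^{\pm1}]$; we allow $l=\infty$. Denote by
$N_i\subset\R^r$ the convex hull of the exponents of $\La_i$.

\begin{defn}[\cite{VZ2}]
The tuple $\La$ is \emph{$\Dl$-admissible} if
\[
(\Dl+N_i+pN_{i+1}+\dots+p^{j-i}N_j)\cap p^{j-i+1}\Z^r\subset p^{j-i+1}\Dl,
\qquad 0\le i\le j<l.
\]
\end{defn}

Let $L_s\subset L$ be the $R$-module of polynomials whose exponents in $p^s\Z^r$ all
belong to $p^s\Dl$. Admissibility will be used only through its consequence
\begin{equation}
\label{adm}
t^u\La_i\La_{i+1}^p\cdots\La_j^{p^{j-i}}\in L_{j-i+1},
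\qquad u\in\Dl,\quad 0\le i\le j<l.
\end{equation}

\subsection{Hasse--Witt matrices}

For $P\in L$ consider the row vector
\[
[P]_s=\big(\Cf_{p^sv}P\big)_{v\in\Dl}\in R^g.
\]
The \emph{Hasse--Witt matrix} $A(s,P)=(\Cf_{p^sv-u}P)_{u,v\in\Dl}$ has the rows
$[t^uP]_s$. Hence, if $\tau$ is the column $(t^u)_{u\in\Dl}$ and $c\in R^g$ is a row,
then
\begin{equation}
\label{row}
[c\,\tau P]_s=c\,A(s,P).
\end{equation}
We write
\begin{align*}
\Phi_s&=\La_0\La_1^p\cdots\La_{s-1}^{p^{s-1}}, & A_s&=A(s,\Phi_s), & &1\le s\le l+1,\\
\Psi_s&=\La_1\La_2^p\cdots\La_s^{p^{s-1}}, & B_s&=A(s,\Psi_s), & &0\le s\le l.
\end{align*}
Here $\Psi_0=1$, so $B_0$ is the identity matrix. In the notation of \cite{VZ2},
$\Phi_{s+1}=W_s$ and $\Psi_s=W_s^{(1)}$.

\begin{lem}[{\cite[Theorem 2.6(i)]{VZ2}}]
\label{lem mod p}
If $\La$ is $\Dl$-admissible, then for $0\le s\le l$ we have
\[
A_{s+1}\equiv A(1,\La_0)\,\si\big(A(1,\La_1)\big)\cdots\si^s\big(A(1,\La_s)\big)
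\pmod p.
\]
\end{lem}

\begin{proof}
The case $s=0$ is trivial. For $s\ge1$ we have
$t^u\Phi_{s+1}\equiv t^u\La_0(x)\,\Psi_s(x^p)\pmod p$. Only the exponents of
$t^u\La_0$ lying in $p\Z^r$ contribute to the coefficient of $t^{p^{s+1}v}$ on the
right. By \eqref{adm} they have the form $p\delta$ with $\delta\in\Dl$. Therefore
$A_{s+1}\equiv A(1,\La_0)\,\si(B_s)\pmod p$. Now repeat the argument for the
admissible tuple $(\La_1,\dots,\La_l)$.
\end{proof}

Call $\La$ \emph{nondegenerate} if every $\det A(1,\La_i)$ is nonzero modulo $p$.
For the rest of this section $\La$ is $\Dl$-admissible and nondegenerate. By
Lemma~\ref{lem mod p}, applied to $\La$ and to $(\La_1,\dots,\La_l)$, all the
matrices $A_s$ and $B_s$ are then invertible over $R$.

\subsection{Compatible sequences}

\begin{defn}
A sequence $Q_1,\dots,Q_{l+1}\in L$ is \emph{compatible} with $\La$ if
\[
Q_s\in L_s\quad\text{and}\quad Q_{s+1}\equiv Q_s\La_s^{p^s}\pmod{p^s},
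\qquad 1\le s\le l.
\]
\end{defn}

For example, $(t^u\Phi_s)$ is compatible for every $u\in\Dl$, by \eqref{adm}.

\begin{thm}
\label{thm lift}
For every compatible sequence $(Q_s)$ and $1\le s\le l$ we have
\[
[Q_{s+1}]_{s+1}\,A_{s+1}^{-1}\equiv[Q_s]_s\,A_s^{-1}\pmod{p^s}.
\]
\end{thm}

\begin{proof}
Put $c_s=[Q_s]_sA_s^{-1}$ and $P_s=Q_s-c_s\tau\Phi_s$. Then $[P_s]_s=0$ by
\eqref{row}. We show, for $1\le s\le l$, that
\[
P_s\in E_{s-1}\quad\Longrightarrow\quad
c_{s+1}\equiv c_s\!\!\pmod{p^s}\ \ \text{and}\ \ P_{s+1}\in E_s.
\]
Since $P_1\in L=E_0$, the theorem then follows by induction.

As $P_s\in L_s$ and $[P_s]_s=0$, the polynomial $P_s$ has no exponent in $p^s\Z^r$.
So $P_s\in E_s$ by Lemma~\ref{lem exact}(ii). Compatibility gives
\[
P_{s+1}+(c_{s+1}-c_s)\,\tau\Phi_{s+1}
=Q_{s+1}-c_s\tau\Phi_{s+1}
\equiv P_s\La_s^{p^s}\pmod{p^s},
\]
so the left-hand side lies in $E_s$ by Lemma~\ref{lem exact}(iii). Apply
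$[\,\cdot\,]_{s+1}$ to it. By Lemma~\ref{lem exact}(i) we get
$(c_{s+1}-c_s)A_{s+1}\equiv0\pmod{p^s}$. Hence $c_{s+1}\equiv c_s\pmod{p^s}$, and
consequently $P_{s+1}\in E_s$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.6(ii)]{VZ2}}]
\label{thm frob}
For $1\le s\le l$ we have
\[
A_{s+1}\,\si(B_s)^{-1}\equiv A_s\,\si(B_{s-1})^{-1}\pmod{p^s}.
\]
\end{thm}

\begin{proof}
For $u\in\Dl$ take $Q_s=t^{pu}\Psi_{s-1}(x^p)$. If $1\le s\le l$, then
$t^u\Psi_{s-1}\in L_{s-1}$; this is \eqref{adm} for $s>1$ and is clear for $s=1$.
Hence $Q_s\in L_s$. Raising $\La_s(x^p)\equiv\La_s(x)^p\pmod p$ to the power
$p^{s-1}$ gives
\[
Q_{s+1}=Q_s\,\La_s(x^p)^{p^{s-1}}\equiv Q_s\La_s^{p^s}\pmod{p^s}.
\]
So the sequence is compatible. Since $[Q_s]_s$ is the $u$-th row of $\si(B_{s-1})$,
Theorem~\ref{thm lift} gives
$\si(B_s)A_{s+1}^{-1}\equiv\si(B_{s-1})A_s^{-1}\pmod{p^s}$. Invert both sides.
\end{proof}

\subsection{Derivatives}

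\begin{thm}[{cf.~\cite[Theorems 2.8 and 2.9]{VZ2}}]
\label{thm der}
Let $1\le s\le l$.
\begin{enumerate}
\item[\textup{(i)}] For any product $D$ of the derivations $D_1,\dots,D_n$,
\[
D(A_{s+1})\,A_{s+1}^{-1}\equiv D(A_s)\,A_s^{-1}\pmod{p^s}.
\]
\item[\textup{(ii)}] For $1\le i\le n$ and $k\ge0$,
\[
D_i\big(\si^k(A_{s+1})\big)\,\si^k(A_{s+1})^{-1}
\equiv D_i\big(\si^k(A_s)\big)\,\si^k(A_s)^{-1}\pmod{p^{s+k}}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The derivation $D_i$ creates no new exponents, and
$D_i(\La_s^{p^s})\equiv0\pmod{p^s}$. So it takes compatible sequences to compatible
sequences. Part (i) is thus Theorem~\ref{thm lift} for $Q_s=D(t^u\Phi_s)$,
$u\in\Dl$. Part (ii) follows from (i) and the chain rule
$D_i\circ\si^k=p^kz_i^{p^k-1}\,\si^k\circ D_i$.
\end{proof}

\begin{rem}
The case $D=D_iD_j$ of (i) is \cite[Theorem 2.9]{VZ2}. The modulus is printed there
as $p^{s+2m}$, but $m$ does not occur elsewhere in that statement, and its proof
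takes $m=0$.
\end{rem}

\section{Convergence}
\label{sec conv}

Let $\Q_p^{(m)}$ be the unramified extension of $\Q_p$ of degree $m$, with ring of
integers $\Z_p^{(m)}$ and residue field $\F_{p^m}$. Let
$\fD\subset(\Z_p^{(m)})^n$ be a union of residue polydiscs $a+p(\Z_p^{(m)})^n$. An
element of $R$ is \emph{regular on} $\fD$ if it can be written as $f_1/f_2$ with
$f_1,f_2\in\Z_p[z]$ and $|f_2|_p=1$ on $\fD$. Regular elements form a ring, which is
stable under the $D_i$ and under $\si$.

\begin{lem}
\label{lem conv}
Let $f_s\in R$ be regular on $\fD$, with $f_{s+1}\equiv f_s\pmod{p^s}$ for $s\ge1$.
Then $f_s$ converges uniformly on $\fD$ to an analytic function $f$ with values in
$\Z_p^{(m)}$, and $D_if_s$ converges uniformly to $D_if$.
\end{lem}

\begin{proof}
On the residue polydisc of $a\in\fD$, a regular element is the sum of a power series
in $z-a$ with coefficients in $\Z_p^{(m)}$. If the element lies in $p^sR$, then $p^s$
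divides its numerator, and hence all these coefficients. So the series of the $f_s$
tend to a series which is congruent to that of $f_s$ modulo $p^s$, for every $s$.
These congruences survive evaluation and termwise differentiation.
\end{proof}

\begin{cor}
\label{cor conv}
Let $\La$ be an infinite nondegenerate $\Dl$-admissible tuple. Suppose that the
coefficients of all $\La_i$ are regular on $\fD$ and that
$|\det A(1,\La_i)|_p=1$ on $\fD$. Then the entries of $A_s^{-1}$ and
$\si(B_s)^{-1}$ are regular on $\fD$, and the sequences of matrices in
Theorems \textup{\ref{thm frob}} and \textup{\ref{thm der}} converge uniformly on
$\fD$ to analytic matrices.
\end{cor}

\begin{proof}
We have $\si(f)\equiv f^p\pmod p$ for $f\in R$. So, by Lemma~\ref{lem mod p},
$\det A_s$ and $\det\si(B_s)$ are congruent modulo $p$ to products of powers of the
$\det A(1,\La_i)$. They therefore take unit values on $\fD$, and
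Lemma~\ref{lem conv} applies.
\end{proof}

\section{KZ equations}
\label{sec KZ}

From now on $p$ is odd, $g\ge1$, $n=2g+1$, $r=1$ and $\Dl=\{1,\dots,g\}$. We write
$\theta=t\,\partial/\partial t$.

\subsection{The KZ connection}

For $i\ne j$, let $\Omega_{ij}$ be the $n\times n$ matrix with $-1$ in positions
$(i,i)$ and $(j,j)$, with $1$ in positions $(i,j)$ and $(j,i)$, and with zeros
elsewhere. Put
\[
H_i=\frac12\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j}\,,
\qquad
\KZ_i=D_i-H_i,\qquad i=1,\dots,n.
\]
The \emph{KZ equations} for a column vector $I(z)$ require that $\KZ_iI=0$ for all
$i$ and that the coordinates of $I$ add up to zero.

\subsection{Solutions modulo $p^s$}

Take $\La=(F,F,\dots)$ with $F=\prod_{j=1}^n(t-z_j)^{(p-1)/2}$. Then $\Phi_s$ is the
\emph{master polynomial}
\[
\Phi_s=\prod_{j=1}^n(t-z_j)^{M_s},\qquad M_s=\frac{p^s-1}2\,.
\]
Put $\varphi_{s,j}=t\,\Phi_s/(t-z_j)$, and let $I_s$ be the $n\times g$ matrix with
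rows $[\varphi_{s,j}]_s$, $j=1,\dots,n$. Its $\ell$-th column is the coefficient of
$t^{\ell p^s-1}$ in $\big(\Phi_s/(t-z_j)\big)_{j=1}^n$. These columns are the
\emph{$p^s$-hypergeometric solutions} of \cite{V1}; for $s=1$ see \cite{SV}.

\begin{thm}[\cite{V1}]
\label{thm sol}
The rows of $I_s$ add up to zero modulo $p^s$. The entries of $H_iI_s$ lie in
$\Z_p[z]$, and $D_iI_s\equiv H_iI_s\pmod{p^s}$.
\end{thm}

\begin{proof}
We have $\theta\Phi_s=M_s\sum_j\varphi_{s,j}$, where $M_s$ is a $p$-adic unit. The
first statement follows by Lemma~\ref{lem exact}(i). For $j\ne i$,
\[
D_i\varphi_{s,j}=-M_s\,\frac{t\,\Phi_s}{(t-z_i)(t-z_j)}
=(1-p^s)\cdot\frac12\,\frac{\varphi_{s,i}-\varphi_{s,j}}{z_i-z_j}\,.
\]
Thus the $j$-th row of $D_iI_s$ is $1-p^s$ times the $j$-th row of $H_iI_s$. This
proves the other two statements for the rows $j\ne i$. They follow for the $i$-th
row because the rows of $H_iI_s$ add up to zero, and those of $D_iI_s$ add up to
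zero modulo $p^s$.
\end{proof}

\section{Congruences for solutions of KZ equations}
\label{sec cong}

\subsection{The Hasse--Witt matrix of the master polynomial}

The tuple $(F,F,\dots)$ is $\Dl$-admissible. Indeed, for $N=[0,n(p-1)/2]$ we have
\begin{equation}
\label{int}
\Dl+N+pN+\dots+p^{s-1}N\subset[1,\,g+nM_s]
=\big[1,\,(g+\tfrac12)p^s-\tfrac12\big],
\end{equation}
and the multiples of $p^s$ in this interval form the set $p^s\Dl$. The tuple is also
nondegenerate. To see this we use the standard device of letting the curve acquire
a node.

\begin{thm}[{cf.~\cite[Theorem 5.2]{VZ2}}]
\label{thm det}
The polynomial $h_g=\det A(1,F)$ is nonzero modulo $p$.
\end{thm}

\begin{proof}
Set $z_{2g}=z_{2g+1}=0$. Then $F$ becomes $t^{p-1}\tilde F$, where $\tilde F$ is the
corresponding polynomial for $g-1$. The $(u,v)$ entry of $A(1,F)$ becomes
$\Cf_{p(v-1)-(u-1)}\tilde F$. So the first column has $\tilde F|_{t=0}$ at the top
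and zeros below, and deleting the first row and column leaves the matrix for $g-1$.
Hence
\[
h_g\big|_{z_{2g}=z_{2g+1}=0}=\pm(z_1\cdots z_{2g-1})^{(p-1)/2}\,h_{g-1},
\qquad h_0=1,
\]
and the theorem follows by induction.
\end{proof}

\subsection{Frames of solutions}

\begin{thm}[{cf.~\cite[Theorem 5.5]{VZ2}}]
\label{thm frame}
For $s\ge1$ we have $I_{s+1}A_{s+1}^{-1}\equiv I_sA_s^{-1}\pmod{p^s}$.
\end{thm}

\begin{proof}
The exponents of $\varphi_{s,j}$ lie in the interval \eqref{int}, and
$\varphi_{s+1,j}=\varphi_{s,j}F^{p^s}$. So Theorem~\ref{thm lift} applies to
$Q_s=\varphi_{s,j}$ for each $j$.
\end{proof}

Let $\pi_k=z_1^k+\dots+z_n^k$. Let $Z$ be the $g\times n$ matrix with entries
$Z_{uj}=z_j^u$. Let $T$ be the lower triangular $g\times g$ matrix with entries
\[
T_{uu}=2u-n,\qquad T_{uk}=-\pi_{u-k}\quad(k<u).
\]
Its determinant is the nonzero constant $(-1)^g\,1\cdot3\cdots(2g-1)$. The next
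theorem is the classical reduction formula for hyperelliptic differentials, read
modulo $p^s$.

\begin{thm}
\label{thm left}
For $s\ge1$ we have $ZI_s\equiv TA_s\pmod{p^s}$.
\end{thm}

\begin{proof}
Let $1\le u\le g$. Since $t^u=z_j^u+(t-z_j)\sum_{k=1}^uz_j^{u-k}t^{k-1}$, we have
\begin{align*}
\theta(t^u\Phi_s)&=u\,t^u\Phi_s+M_s\sum_{j=1}^nt^u\varphi_{s,j}\\
&=u\,t^u\Phi_s+M_s\sum_{j=1}^nz_j^u\varphi_{s,j}
+M_s\sum_{k=1}^u\pi_{u-k}\,t^k\Phi_s.
\end{align*}
Multiply by $2$ and apply $[\,\cdot\,]_s$. The left-hand side vanishes modulo $p^s$
by Lemma~\ref{lem exact}(i). As $2M_s\equiv-1$ and $\pi_0=n$, we obtain
\[
\sum_{j=1}^nz_j^u\,[\varphi_{s,j}]_s\equiv
(2u-n)\,[t^u\Phi_s]_s-\sum_{k=1}^{u-1}\pi_{u-k}\,[t^k\Phi_s]_s\pmod{p^s}.
\]
This is the $u$-th row of the required congruence.
\end{proof}

\section{Convergence of solutions of KZ equations}
\label{sec bundle}

\subsection{The limit frame}

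As in \cite{VZ2}, put
\[
\DK=\{a\in(\Z_p^{(m)})^n : |h_g(a)|_p=1\},
\]
and let $\DKo$ be the subset where $a_i\ne a_j$ for all $i\ne j$. The $(u,v)$ entry
of $A(1,F)$ is homogeneous of degree $n(p-1)/2-pv+u$, so $h_g$ has degree
$d=g^2(p-1)/2$. A nonzero polynomial of degree less than $p^m$ cannot vanish on all
of $\F_{p^m}^n$. By Theorem~\ref{thm det}, both sets are therefore nonempty when
$p^m>d$.

By Corollary~\ref{cor conv}, Theorem~\ref{thm frame} and Lemma~\ref{lem conv}, the
uniform limits
\[
\mc I=\lim_{s\to\infty}I_sA_s^{-1},\qquad
\mc A^{(i)}=\lim_{s\to\infty}D_i(A_s)\,A_s^{-1}
\]
exist and are analytic on $\DK$. By Theorem~\ref{thm sol}, the columns of $\mc I$
take values in the space $W\subset(\Q_p^{(m)})^n$ of vectors with zero sum of
coordinates.

\begin{lem}
\label{lem limit}
We have $Z\,\mc I=T$ on $\DK$, and $\KZ_i\mc I=-\mc I\,\mc A^{(i)}$ on $\DKo$.
\end{lem}

\begin{proof}
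Put $X_s=I_sA_s^{-1}$. Theorems \ref{thm left} and \ref{thm sol} give, modulo $p^s$,
\[
ZX_s\equiv T,\qquad
D_iX_s+X_s\,D_i(A_s)A_s^{-1}=D_i(I_s)A_s^{-1}\equiv H_iX_s.
\]
All terms are regular on $\DK$; for $H_iX_s$ this is because $H_iI_s$ is a
polynomial matrix. Evaluate the first congruence at a point of $\DK$ and the second
at a point of $\DKo$. Then let $s\to\infty$, using Lemma~\ref{lem conv}.
\end{proof}

\subsection{The vector bundle $\mc L$}

For $a\in\DK$, let $\mc L_a\subset W$ be the span of the columns of $\mc I(a)$.

\begin{thm}[{cf.~\cite[Theorems 6.7--6.9]{VZ2}}]
\label{thm bundle}
For every odd prime $p$ and all $g,m\ge1$, the spaces $\mc L_a$ form an analytic
subbundle $\mc L$ of rank $g$ in the trivial bundle $W\times\DK\to\DK$. This
subbundle is invariant under the KZ connection. More precisely, if $y$ is a local
analytic section of $\mc L$, then each $\KZ_iy$ extends analytically over the
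diagonals and is a section of $\mc L$.
\end{thm}

\begin{proof}
Since $\det T$ is a nonzero constant, the matrix $T^{-1}Z$ has entries in $\Q[z]$.
By Lemma~\ref{lem limit} it is a left inverse of $\mc I$ at every point of $\DK$. So
the $g$ columns of $\mc I$ are everywhere independent and form a global frame of
$\mc L$. A local analytic section is $y=\mc I\,c$ with $c=T^{-1}Zy$ analytic. By the
same lemma, off the diagonals we have
\[
\KZ_iy=\mc I\,\big(D_ic-\mc A^{(i)}c\big).
\]
The right-hand side is an analytic section of $\mc L$ wherever $y$ is defined.
\end{proof}

\subsection{Remarks}

\subsubsection{}
If $p>2g-1$, then $T$ is invertible over $\Z_p[z]$, and the columns of $\mc I(a)$
are independent modulo $p$ at every $a\in\DK$. For smaller primes this can fail. For
instance, if $p=3$ and $g=2$, then the second column of $I_1$ is zero. The rank in
Theorem~\ref{thm bundle} is still $g$, because the identity $Z\,\mc I=T$ holds in
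characteristic zero.

\subsubsection{}
Over the locus where all $z_i-z_j$ are units, Varchenko and Vologodsky \cite{VV}
identify $\mc L$ with the annihilator of the unit root subcrystal of the
Gauss--Manin connection. That description is not part of \cite{VZ2}, and we neither
use nor reprove it.

\end{document}
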